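# Radiation of Newtonian Gravitons and Photons in Wound String Theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

Unwound strings carry the Newtonian forces of Wound (non-relativistic) string theory, and a phase-space estimate has led to the view that they are negligible as asymptotic states. We compute the rate at which they are produced, and find that the answer depends on the number $d$ of non-compact transverse dimensions. At tree level we obtain the leading rate in closed form for every state of a wound superstring. We then include, to all orders, the Newtonian field of a cloud of wound strings, by reducing all 64 NS-NS polarizations to one scalar wave equation. For a spherical cloud, unwound strings decouple if $d\ge5$. For $d=4$ they decouple with an anomalous exponent below a sharp threshold, and fail to decouple above it. For $d=3$ they are emitted at a finite rate, although the tree-level rate vanishes. The photons and collective coordinates of transverse D$p$-branes decouple at tree level only for $p\ge3$.

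## 1 Introduction

Limits in which a background field cancels the tension of a wound string have exposed an unusually simple corner of string theory. Following the discovery of positively wound closed strings in compactified NCOS theory [1], the authors of [2,3] took a string theory with a spatial direction $y$ on a circle of radius $R$, and considered the limit

$$
g_s=\frac{G_s}{\sqrt\delta},\qquad \alpha'=\delta L^2,\qquad ds^2=-dt^2+dy^2+\delta\,dx^idx^i,\qquad \delta\to0, \tag{1}
$$

with $G_s,L,R$ fixed. The result is known as Wound, or non-relativistic, string theory. We will start from a type II theory, and allow $8-d$ of the $x^i$ to lie on a torus of fixed coordinate volume $V$, with $2\le d\le 8$ and $V=1$ for $d=8$. The Newton constant in $d+2$ dimensions is then $\delta^{(d-2)/2}G$, where

$$
G=8\pi^6G_s^2L^8/V. \tag{2}
$$

Danielsson, Güijosa and Kruczenski [4] showed that the theory retains massless strings of zero winding. These transmit its instantaneous forces and supply the collective coordinates of transverse D-branes. They argued that such strings can be ignored as asymptotic states, because they occupy a set of measure zero in phase space. This remains the standard account [5]. The argument leaves the emission amplitude uncomputed, and it neglects the Newtonian field through which the emitted quantum must travel.

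We will supply both ingredients. The outcome confirms the conclusion of [4] in ten dimensions, with a corrected exponent, and shows where it stops being true. Let $s$ be the squared longitudinal invariant mass of the quantum, and let $Q/r^{d-2}$ be the Newtonian potential outside a spherical cloud of wound strings. The emission rate from a string at the center behaves as follows, apart from isolated resonant values of $s$.

| Case | Rate as $\delta\to0$ |
|---|---|
| $d\ge5$ | vanishes as $\delta^{(d-2)/2}$ |
| $d=4$, $sQ<1$ | vanishes as $\delta^{\sqrt{1-sQ}}$ |
| $d=4$, $sQ>1$ | bounded away from zero, periodic in $\log\delta$ |
| $d=3$ | finite and non-zero |

Several earlier results are close to ours. Massless emission from wound strings has been computed for particular states and for level averages [6], and Das and Mathur obtained the corresponding rate for the effective string of a black hole [7]. Emparan studied the low-frequency absorption of minimal scalars by fundamental strings [8]. The cases $d=4$ and $d=3$ are dual to Matrix theory on $T^5$ and $T^6$, where bulk decoupling is known to be delicate and to fail, respectively [9]. Fivebrane throats admit waves above a gap, and sixbranes absorb bulk gravitons [10]. The location of our thresholds could therefore have been anticipated by duality. What we add is the rate for every string state, an exact reduction of the full NS-NS fluctuation problem that holds inside the source as well as outside, and the resulting exponents and coefficients.

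Section 2 gives the tree-level rate for closed strings, and Section 3 extends it to transverse D-branes. Section 4 includes the Newtonian field and derives the table. The conclusions, and the limits of our analysis, are in Section 5.

## 2 The Emission of Unwound Strings

### 2.1 Kinematics

Consider a string with winding $w>0$ and Green–Schwarz levels $N,\tilde N$, whose coordinate momenta and torus charges are held fixed in the limit. In an orthonormal frame its chiral momenta are

$$
p_{L,R}=\left(E,\;p_y\pm\frac{wR}{\alpha'},\;p_{\perp L,R}\right),\qquad E=\frac{wR}{\alpha'}+O(1),\qquad p_{\perp L,R}=O(\delta^{-1/2}).
$$

The critical $B$-field only subtracts a multiple of the conserved winding from $E$, so we may omit it.

An unwound string of finite energy must be massless and neutral under the torus charges. Let its momentum be $K=(\omega,n/R,K_\perp)$, and suppose that its emission lowers the levels by $m$ and $\tilde m$. The conditions $p_L^2=-4N/\alpha'$ and $p_R^2=-4\tilde N/\alpha'$, imposed before and after the emission, give

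$$
-p_L\cdot K=2m/\alpha',\qquad -p_R\cdot K=2\tilde m/\alpha'. \tag{3}
$$

All three vectors are causal, so $m,\tilde m\ge1$ except in exactly collinear configurations, which have no phase space. The difference and the sum of these equations yield

$$
\tilde m-m=nw,\qquad \omega=\frac{m+\tilde m}{wR},\qquad s\equiv\omega^2-\frac{n^2}{R^2}=\frac{4m\tilde m}{(wR)^2}. \tag{4}
$$

The first relation is exact, and the others hold up to $O(\sqrt\delta)$. The proper transverse momentum obeys $K_\perp^2=s$ and stays finite. The coordinate momentum $\sqrt\delta K_\perp$ goes to zero, as found in [4].

### 2.2 Worldsheet perspective

The three-point amplitude is a product of two chiral factors, each of which is separately Lorentz invariant. We can therefore evaluate them in different frames.

For the left-movers, set $P=\sqrt{\alpha'/2}\,p_L$ and $q=\sqrt{\alpha'/2}\,K$, and write $v^\pm=v^0\pm v^1$. Then $P^+=O(\delta^{-1/2})$, $P_\perp=O(1)$ and $q=O(\sqrt\delta)$. Boost along $y$ until $P^+=1$. Using $P^2=-2N$ and $-P\cdot q=m$, we find in the new frame

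$$
P^-=P_\perp^2+2N,\qquad q^+=O(\delta),\qquad q_\perp=O(\sqrt\delta),\qquad q^-=2m+O(\sqrt\delta). \tag{5}
$$

Since $q^-$ stays away from zero, the sixteen chiral polarizations can be chosen to depend smoothly on $q$. For the vectors, an orthonormal basis transverse to $q$ is $\zeta_i=e_i+(2q^i/q^-)e_+$, where $e_+$ has only a $+$ component, equal to one.

Describe the initial and final strings by DDF states [11,12]. For fixed oscillator labels, the matrix element of a massless vertex operator $V_A$ between them is a polynomial in the momenta, the polarization and the inverse square roots of the two $+$ momenta. It is thus smooth near the limiting point of (5). Up to $O(\sqrt\delta)$, we may evaluate it at $q^+=q_\perp=0$, $q^-=2m$.

At that momentum the vector vertex is the integrand of the DDF operator $\alpha^i_m$. A weight-one primary between physical states has matrix elements proportional to $1/z$, so its value at $z=1$ equals its contour integral. The spinor vertex similarly reduces to a multiple of the Green–Schwarz oscillator $S^a_m$, as can be read from the light-cone vertices in §7.4 of [12]. We conclude that

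$$
\langle f|V_A|i\rangle=\langle f|O^A_m|i\rangle+O(\sqrt\delta),\qquad O^A_m=\big(\alpha^i_m,\ \sqrt m\,S^a_m\big), \tag{6}
$$

where $[\alpha^i_m,\alpha^j_{-m}]=m\delta^{ij}$ and $\{S^a_m,S^b_{-m}\}=\delta^{ab}$.

The factor $\sqrt m$ follows from supersymmetry. The sum of $O^{A\dagger}_mO^A_m$ over a complete multiplet must commute with the supercharge $\sum_l\gamma^i_{\dot aa}S^a_{-l}\alpha^i_l$. This fixes it to be

$$
N_m=\alpha^i_{-m}\alpha^i_m+m\,S^a_{-m}S^a_m,\qquad \sum_{m\ge1}N_m=N. \tag{7}
$$

The opposite boost treats the right-movers in the same way. In the limit, an on-shell Newtonian graviton is thus represented by a left DDF operator times a right one.

### 2.3 The decay rate

The full amplitude is

$$
\mathcal M=\frac{4\kappa}{\alpha'}\langle V_A\rangle\langle\tilde V_B\rangle,\qquad \kappa^2=8\pi G\,\delta^{(d-2)/2}.
$$

Its normalization is fixed by the universal soft coupling $2\kappa\,\epsilon_{\mu\nu}p^\mu p^\nu$. The phase-space integral involves

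$$
\mathcal S_d(s)\equiv\pi\int\frac{d^dK_\perp}{(2\pi)^d}\,\delta_{\rm D}(K_\perp^2-s)=\frac{\pi\,s^{(d-2)/2}}{(4\pi)^{d/2}\Gamma(d/2)}, \tag{8}
$$

with $\delta_{\rm D}$ the Dirac function. Each channel contributes $(2\pi R)^{-1}\,2\mathcal S_d(s)\,|\mathcal M|^2/4E^2$ to the rate, up to recoil corrections of relative order $\sqrt\delta$.

Now use $\alpha'E\to wR$, and sum over final states and all 256 polarizations with (6) and (7). The result is

$$
\boxed{\ \Gamma=\frac{32G}{w^2R^3}\sum_{\substack{m,\tilde m\ge1\\ m\equiv\tilde m\ ({\rm mod}\ w)}}\mathcal S_d(\delta s)\,\langle N_m\tilde N_{\tilde m}\rangle+O\big(\delta^{(d-1)/2}\big)\ } \tag{9}
$$

The expectation value is taken in the initial state, which is arbitrary. Every term is non-negative. The leading coefficient therefore vanishes precisely when no pair of modes with $m\equiv\tilde m$ is occupied. For $w=1$ this means $N\tilde N=0$, so it vanishes only for BPS states.

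In ten dimensions (9) reads

$$
\Gamma\simeq\frac{32\pi^3}{3}\,\frac{G_s^2L^8\,\delta^3}{w^8R^9}\sum(m\tilde m)^3\langle N_m\tilde N_{\tilde m}\rangle. \tag{10}
$$

The counting in [4] suggests a suppression by $\delta^4$ relative to decays into wound strings. The true power is $\delta^3$, because the phase space of a wound decay product contains a further factor $1/E\sim\delta$.

For $d=2$ there is no suppression at all, and a singly wound string has the tree-level width $8GN\tilde N/R^3$.

As a check of the normalization, take $d=4$, $n=0$, large $w$ and one polarization along the torus. Turning the sum into an integral gives $d\Gamma=(\delta\,G)\,w\,\omega^4n_Ln_R\,d\omega/4\pi$, with $n_{L,R}$ the occupation numbers. This is the effective-string rate of [7].

## 3 Transverse D-branes

Consider two parallel D$p$-branes, $p\ge1$, with non-compact worldvolumes, separated by a distance $\ell$ along $y$. A string stretched between them can emit a photon, a collective coordinate or a superpartner from either end.

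The doubling trick turns this string into a single chiral sector with

$$
P=\sqrt{2\alpha'}\,\big(E,\ \ell/2\pi\alpha',\ p_\perp\big),\qquad q=\sqrt{2\alpha'}\,K,\qquad E=\ell/2\pi\alpha'+O(1).
$$

The scalings are those of Section 2.2, so (6) applies unchanged. The condition $-P\cdot q=m$ now gives $\omega=\pi m/\ell$.

The soft coupling $2g_{\rm YM}\,\zeta\cdot p$ fixes $\mathcal M=g_{\rm YM}\sqrt{2/\alpha'}\,\langle V_A\rangle$, where $g_{\rm YM}^2=(2\pi)^{p-2}g_s\alpha'^{(p-3)/2}$. Each channel contributes $2\mathcal S_p(\omega^2)|\mathcal M|^2/4E^2$, and the leading rate per endpoint is

$$
\Gamma_{\rm open}=\frac{(2\pi)^pG_sL^{p-1}}{\ell^2}\;\delta^{(p-2)/2}\sum_{m\ge1}\mathcal S_p\!\left(\frac{\pi^2m^2}{\ell^2}\right)\langle N_m\rangle. \tag{11}
$$

For a wound string with both ends on one brane, $\ell=2\pi wR$ and the two endpoints interfere. The total rate is then (11) with $N_m$ multiplied by $[1-(-1)^m]^2$.

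Newtonian photons and collective coordinates are therefore negligible at this order for $p\ge3$, but not for smaller $p$. For $p=1$ the rate diverges. For $p=2$ it is finite, and equals $\pi^2G_sLN/\ell^2$ per endpoint.

The last result can be checked independently. A string ending on a D2-brane is a spike $Y=-g_s\sqrt{\alpha'}\log r$, and $g_s\sqrt{\alpha'}=G_sL$ is fixed in the limit. Fluctuations transverse to both string and brane obey [13]

$$
\nabla^2\varphi+\omega^2\big(1+|\nabla Y|^2\big)\varphi=0 .
$$

The outgoing s-wave is

$$
H^{(1)}_{i\lambda}(\omega r)\ \propto\ J_{i\lambda}(\omega r)-e^{-\pi\lambda}J_{-i\lambda}(\omega r),\qquad \lambda=G_sL\omega. \tag{12}
$$

At small $r$ the two terms are the incident and reflected waves on the string. A quantum thus escapes with probability $1-e^{-2\pi\lambda}$ at each reflection. Dividing by the round-trip time $2\ell$ gives, at first order in $G_s$, the rate $\pi^2G_sLm/\ell^2$. This agrees with (11).

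## 4 Supergravity Description

### 4.1 A cloud of wound strings

Equation (9) assumes that the emitted quantum travels through flat space. Wound strings, however, always source a Newtonian field. Consider a static cloud of unexcited strings, uniform on the torus, with smooth winding density $\rho(x)\ge0$, size $a$ and total winding $W$. Its field is [14]

$$
ds^2=H^{-1}(-dt^2+dy^2)+\delta\,dx^idx^i,\qquad e^{2\phi}=H^{-1},\qquad H=1+\frac U\delta,\qquad -\nabla_x^2U=\frac{8G}{L^2}\rho, \tag{13}
$$

together with a $B$-field given below. The dilaton is measured from its asymptotic value, and we take $d\ge3$ so that $U$ decays. At large $r=|x|$,

$$
U\simeq\frac{Q}{r^{d-2}},\qquad Q=\frac{8GW}{(d-2)\,\Omega\,L^2}, \tag{14}
$$

where $\Omega$ is the area of the unit sphere in $\mathbb R^d$. The wave zone begins at $r\sim(\delta s)^{-1/2}$, where $H-1\sim\delta^{(d-4)/2}$. The field thus needs particular attention for $d\le4$.

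We work at leading order in $G_s$ with $G_s^2W$ fixed, and keep all orders in $Q$. The limit $\delta\to0$ is taken afterwards. We also assume

$$
L\ll a,\qquad sUL^2\ll1. \tag{15}
$$

These conditions do not involve $\delta$. They make the curvature and the local wavenumber small in string units, so that the two-derivative action applies.

### 4.2 Reduction to a single wave equation

Let $X^\pm=t\pm y$, and use proper transverse coordinates $z^i=\sqrt\delta\,x^i$ in this subsection. Define $E_{\mu\nu}=g_{\mu\nu}+B_{\mu\nu}$ and $e^{-2\Phi}=\sqrt{-g}\,e^{-2\phi}$. The background has constant $\Phi$ and

$$
E=-H^{-1}dX^-\otimes dX^++dz^i\otimes dz^i.
$$

It satisfies

$$
E_{+\nu}=0=E_{\mu-}, \tag{16}
$$

and we will impose the same conditions on its fluctuations. This is a two-sided version of the light-cone gauge used for plane waves in [15].

To see that (16) can be reached, consider a diffeomorphism $\zeta$ and a $B$-field transformation $\Lambda$. Define

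$$
\epsilon_\mu=E_{\mu\rho}\zeta^\rho-\Lambda_\mu,\qquad \bar\epsilon_\nu=\zeta^\rho E_{\rho\nu}+\Lambda_\nu .
$$

These are independent parameters, since their sum is $2g_{\mu\rho}\zeta^\rho$. The background does not depend on $X^\pm$, so the linearized variations are

$$
\Delta E_{+\nu}=\partial_+\bar\epsilon_\nu+\partial_\nu\epsilon_+,\qquad \Delta E_{\mu-}=\partial_-\epsilon_\mu+\partial_\mu\bar\epsilon_-. \tag{17}
$$

On modes with $s\ne0$, both $\partial_+$ and $\partial_-$ are invertible. Shifting $\Lambda$ by an exact form sets $\epsilon_+=0$. The first condition in (16) then determines $\bar\epsilon_\nu$, and the second determines the remaining $\epsilon_\mu$.

The gauge is thus fixed completely, and no transverse derivative has been inverted. We may substitute (16) in the action, because the omitted field equations follow from the Noether identities associated with (17).

Up to a total derivative, the NS-NS action is $(16\pi G_{10})^{-1}\int e^{-2\Phi}\mathcal L$, where [16]

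$$
\mathcal L=-\tfrac14T_{\rho\mu\nu}T^{\rho\mu\nu}+\tfrac14T_{\rho\mu\nu}\big(T^{\mu\rho\nu}+T^{\nu\mu\rho}\big)+\partial^\mu\Phi\,\big(T^\nu{}_{\mu\nu}+T^\nu{}_{\nu\mu}\big)+4(\partial\Phi)^2. \tag{18}
$$

Here $T_{\rho\mu\nu}=\partial_\rho E_{\mu\nu}$, and indices are raised with $g$. A general field obeying (16) can be written as

$$
E=-\mathcal H^{-1}\,\theta^-\otimes\theta^++M_{ij}\,dz^i\otimes dz^j,\qquad \theta^-=dX^-+c_i\,dz^i,\qquad \theta^+=dX^++b_i\,dz^i. \tag{19}
$$

The frame dual to $(\theta^+,\theta^-,dz^i)$ consists of $\partial_+$, $\partial_-$ and $D_i=\partial_i-b_i\partial_+-c_i\partial_-$. In this frame $g^{+-}=-2\mathcal H$, and the only non-zero components of $T$ are

$$
T_{\rho-+}=-\partial_\rho\mathcal H^{-1},\qquad T_{\rho i+}=-\mathcal H^{-1}\partial_\rho c_i,\qquad T_{\rho-j}=-\mathcal H^{-1}\partial_\rho b_j,\qquad T_{\rho ij}=\partial_\rho M_{ij}.
$$

Contract transverse indices with the inverse of $M_{(ij)}$. Substituting in (18), term by term, gives

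$$
\begin{aligned}
\mathcal L={}&\mathcal H\,\partial_+M_{ij}\partial_-M_{ij}-\tfrac14(D_kM_{ij})^2\\
&+\tfrac14D_kM_{ij}D_iM_{kj}+\partial_+M_{ij}D_ib_j+(\partial_+b_j)^2\\
&+\tfrac14D_kM_{ij}D_jM_{ik}+\partial_-M_{ij}D_jc_i+(\partial_-c_i)^2\\
&+D_i\Phi\,\big(D_jM_{ij}+D_jM_{ji}+2\partial_+b_i+2\partial_-c_i\big)+2\partial_+\Phi\,D_ib_i+2\partial_-\Phi\,D_ic_i\\
&+4\big(\partial_+\Phi\,\partial_-\mathcal H+\partial_-\Phi\,\partial_+\mathcal H\big)+4(D_i\Phi)^2-16\mathcal H\,\partial_+\Phi\,\partial_-\Phi .
\end{aligned} \tag{20}
$$

No transverse derivative of $\mathcal H$ appears. Each term therefore contains two factors that vanish on the background, and the quadratic action can be read off directly. Put $M_{ij}=\delta_{ij}+e_{ij}$ and $\mathcal H=H+u$, and let $\chi$ be the fluctuation of $\Phi$. After integration by parts,

$$
\begin{aligned}
\mathcal L_2={}&H\,\partial_+e_{ij}\partial_-e_{ij}-\tfrac14(\partial_ke_{ij})^2+\tfrac14(\partial_ie_{ij}+2\partial_+b_j)^2+\tfrac14(\partial_je_{ij}+2\partial_-c_i)^2\\
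&-2\chi\big(\partial_i\partial_je_{ij}+2\partial_+\partial_ib_i+2\partial_-\partial_ic_i+4\partial_+\partial_-u\big)+4(\partial_i\chi)^2-16H\,\partial_+\chi\,\partial_-\chi .
\end{aligned} \tag{21}
$$

We must also expand the action of the strings. Use static gauge, with transverse displacement $\xi^i$. Let $\Pi_{ab}$ be the pullback of $E$, and $\gamma_{ab}$ its symmetric part. The Nambu–Goto and $B$-field terms combine into

$$
\frac1{\pi\alpha'}\int dt\,dy\,\Big[\Pi_{[+-]}-\sqrt{\gamma_{+-}^2-\gamma_{++}\gamma_{--}}\Big]=\frac1{\pi\alpha'}\int dt\,dy\,\Big[\Pi_{+-}+\frac{\gamma_{++}\gamma_{--}}{2|\gamma_{+-}|}+\dots\Big].
$$

From (19),

$$
\Pi_{+-}=M_{ij}\partial_+\xi^i\partial_-\xi^j-\mathcal H^{-1}(c\cdot\partial_+\xi)(b\cdot\partial_-\xi),
$$

while $\gamma_{++}$ and $\gamma_{--}$ are each of second order in the fluctuations. Through cubic order, the action is therefore

$$
S_{\rm string}=\frac1{\pi\alpha'}\int dt\,dy\ (\delta_{ij}+e_{ij})\,\partial_+\xi^i\partial_-\xi^j. \tag{22}
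$$

The cloud adds nothing to (21), and its displacements do not mix with the bulk fields at linear order.

Varying $u$ in (21) now gives $\chi=0$. The equations for $b$, $c$ and $\chi$ give

$$
2\partial_+b_j=-\partial_ie_{ij},\qquad 2\partial_-c_i=-\partial_je_{ij},\qquad 4\partial_+\partial_-u=\partial_i\partial_je_{ij}. \tag{23}
$$

Only the first two terms of (21) survive. Returning to the coordinates $x^i$ and reducing on the torus, we obtain

$$
\boxed{\ S=\frac1{64\pi G}\int dt\,dy\,d^dx\ \Big\{(\delta+U)\big[(\partial_te_{ij})^2-(\partial_ye_{ij})^2\big]-(\nabla_xe_{ij})^2\Big\}\ } \tag{24}
$$

All 64 polarizations obey the same scalar equation. This holds for a cloud of any shape, both inside and outside it.

### 4.3 Emission in the Newtonian field

Place an excited string of winding $w$ at $x_0$. Its mode expansion is

$$
\partial_+\xi^i=\frac{\sqrt{\alpha'/2}}{wR}\sum_m\alpha^i_m\,e^{-imX^+/wR},
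$$

and similarly for $\partial_-\xi^j$. By (22), the interaction Hamiltonian for the channel $(m,\tilde m)$ is $-(wR)^{-1}\alpha^i_m\tilde\alpha^j_{\tilde m}$ times the appropriate Fourier coefficient of $e_{ij}(x_0)$ on the circle.

The omitted couplings are smaller by powers of the parameters in (15). This follows from $\xi\sim\sqrt\delta L$ and (23): each one brings a factor $L\nabla_x$ or $L^2s(\delta+U)$. Worldsheet fermions likewise enter NS-NS emission only through transverse gradients.

We exclude channels that are resonant with a pair excitation of the cloud strings, since these also describe energy exchange among wound strings. For a singly wound cloud, it suffices that $w$ not divide $m$.

The canonically normalized field in (24) is $e_{ij}/\sqrt{32\pi G}$. At fixed $\omega$ and $n$, its Wightman function at coincident points is $2\,{\rm Im}\,\mathcal G/2\pi R$, where

$$
\mathcal G=\big[-\nabla_x^2-(s+i0)(\delta+U)\big]^{-1}.
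$$

The golden rule then gives

$$
\Gamma_{m\tilde m}=\frac{32G}{w^2R^3}\ {\rm Im}\,\mathcal G(x_0,x_0)\ \langle N^B_m\tilde N^B_{\tilde m}\rangle,\qquad N^B_m=\alpha^i_{-m}\alpha^i_m. \tag{25}
$$

For $U=0$ we have ${\rm Im}\,\mathcal G=\mathcal S_d(\delta s)$, and (25) reproduces the NS-NS part of (9).

### 4.4 The wound limit

Now take the cloud to be spherical, of radius $a$, with the emitter at its center. Then (14) is exact for $r\ge a$. Writing $k=\sqrt{\delta s}$, the radial equation is

$$
\psi''+\frac{d-1}r\psi'+(k^2+sU)\psi=0. \tag{26}
$$

Let $f$ be the regular solution, with $f(0)=1$, and let $h$ be the outgoing solution. The quantities

$$
\mathcal J=r^{d-1}\,{\rm Im}(\bar hh'),\qquad \mathcal W=r^{d-1}(hf'-fh')
$$

are independent of $r$, and $\mathcal G(r,0)=h(r)/\Omega\mathcal W$. By Green's identity, ${\rm Im}\,\mathcal G(0,0)$ equals the flux of this function at infinity:

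$$
{\rm Im}\,\mathcal G(0,0)=\frac{\mathcal J}{\Omega\,|\mathcal W|^2}. \tag{27}
$$

We evaluate $\mathcal W$ at $r=a$. Since $f(a)$ and $f'(a)$ are analytic in $k^2$, they can be replaced by their values at $\delta=0$. It remains to find the limit of $h$.

**The case $d\ge5$.** Let $h_0\propto r^{-\mu}H^{(1)}_\mu(kr)$, with $\mu=(d-2)/2$, be the free outgoing wave. Normalize it so that $h_0\to r^{2-d}$ as $k\to0$. Writing $h=h_0F$ turns (26) into

$$
F(r)=1-\int_r^\infty d\tau\ \mathcal K(r,\tau)\,sU(\tau)F(\tau),\qquad \mathcal K(r,\tau)=\int_r^\tau dv\,\frac{\tau^{d-1}h_0(\tau)^2}{v^{d-1}h_0(v)^2}. \tag{28}
$$

The function $x|H^{(1)}_\mu(x)|^2$ is decreasing for $\mu>1/2$ ([17], §13.74). Hence $|\mathcal K|\le\tau$ and $|\partial_r\mathcal K|\le1$, uniformly in $k$.

For $d\ge5$ the integral $\int_a^\infty\tau U\,d\tau$ converges. The iteration series of (28) is then bounded by $\exp\big(s\int_a^\infty\tau U\,d\tau\big)$. By dominated convergence, $F$ and $F'$ tend to their $k=0$ values.

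It follows that $\mathcal W\to(d-2)f_\infty$, where $f_\infty(s)$ is the value at infinity of the regular solution at $\delta=0$. The flux $\mathcal J$ equals that of $h_0$, because $F\to1$ at infinity. Comparing with the case $U=0$, we find

$$
{\rm Im}\,\mathcal G=\frac{\mathcal S_d(\delta s)}{f_\infty(s)^2}\,\big[1+o(1)\big]. \tag{29}
$$

The function $f_\infty$ is entire and $f_\infty(0)=1$, so its zeros are isolated. They correspond to modes trapped by the cloud. Away from them the tree-level exponent is unchanged, to all orders in $Q$.

**The case $d=4$, $sQ<1$.** Outside the cloud, $h=r^{-1}H^{(1)}_\nu(kr)$ with $\nu=\sqrt{1-sQ}$, and $\mathcal J=2/\pi$. At $\delta=0$ the regular solution there is $f=Ar^{\nu-1}+Br^{-\nu-1}$.

As $k\to0$ we have $h\simeq-(i/\pi)\Gamma(\nu)(2/k)^\nu r^{-\nu-1}$, and so $|\mathcal W|\simeq(2/\pi)\Gamma(1+\nu)(2/k)^\nu|A|$. With $\Omega=2\pi^2$, (27) gives

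$$
{\rm Im}\,\mathcal G=\frac{(\delta s/4)^\nu}{4\pi\,\Gamma(1+\nu)^2A^2}\,\big[1+o(1)\big]. \tag{30}
$$

The zeros of $A(s)$ are again isolated, since $A$ is analytic for $sQ<1$ and $A(0)=1$. Unwound strings still decouple, but with an exponent that depends on their energy and on the coupling.

**The case $d=4$, $sQ>1$.** Now $\nu=i\lambda$ with $\lambda=\sqrt{sQ-1}$. At $\delta=0$ the exterior solution is

$$
rf=C(r/a)^{i\lambda}+\bar C(r/a)^{-i\lambda},
$$

and $C\ne0$ because $f$ is a non-trivial real solution. The Bessel identity in (12) shows that, in a convenient normalization,

$$
rh\simeq(r/a)^{i\lambda}-\varepsilon\,(r/a)^{-i\lambda},\qquad \varepsilon=e^{-\pi\lambda}\,(ka/2)^{-2i\lambda}\,\frac{\Gamma(1+i\lambda)}{\Gamma(1-i\lambda)}.
$$

Then $\mathcal J\to\lambda(1-e^{-2\pi\lambda})$ and $\mathcal W\simeq-2i\lambda(\bar C+\varepsilon C)$. Therefore

$$
{\rm Im}\,\mathcal G=\frac1{8\pi^2\lambda|C|^2}\ \frac{\sinh\pi\lambda}{\cosh\pi\lambda+\cos(\lambda\log\delta+\vartheta)}+o(1), \tag{31}
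$$

with $\vartheta$ independent of $\delta$.

The second factor never falls below $\tanh(\pi\lambda/2)$, so the rate does not vanish. It does not converge either: it repeats under $\delta\to e^{-2\pi/\lambda}\delta$. By (2), (4) and (14), this regime begins at

$$
4m\tilde m\,G_s^2\,W\,\frac{(2\pi L)^4}{V}\,\frac{L^2}{w^2R^2}=1. \tag{32}
$$

**The case $d=3$.** Outside the cloud, $rh$ is an outgoing Coulomb wave. As $k\to0$ at fixed $r$ and $sQ$, this wave converges, when suitably normalized, to the zero-energy Hankel solution ([18], §§33.16 and 33.20). Thus

$$
h\to r^{-1/2}H^{(1)}_1(Z),\qquad Z=2\sqrt{sQr},\qquad \mathcal J\to1/\pi.
$$

At $\delta=0$, write the exterior regular solution as $f=(sQr)^{-1/2}\big[AJ_1(Z)+BY_1(Z)\big]$. The real constants $A$ and $B$ cannot both vanish. The Bessel Wronskian gives $\mathcal W\to(B-iA)/\pi\sqrt{sQ}$, and with $\Omega=4\pi$ we obtain

$$
\lim_{\delta\to0}{\rm Im}\,\mathcal G=\frac{sQ}{4(A^2+B^2)}>0\qquad\text{for every } s>0. \tag{33}
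$$

For a compact cloud, $sQa\ll1$, we have $A\to1$ and $B\to0$. The profile of the cloud then drops out, leaving

$$
\boxed{\ \lim_{\delta\to0}\Gamma_{m\tilde m}=\frac{64\,G^2W}{\pi L^2w^4R^5}\ m\tilde m\ \langle N^B_m\tilde N^B_{\tilde m}\rangle\ } \tag{34}
$$

This shows how the phase-space argument fails. For a point source, the flat value $k/4\pi$ of ${\rm Im}\,\mathcal G$ is multiplied by the Sommerfeld factor

$$
\frac{2\pi\eta}{1-e^{-2\pi\eta}},\qquad \eta=\frac{sQ}{2k}.
$$

The phase space does shrink as $\sqrt\delta$, but the Newtonian field enhances the squared wavefunction at the string by $1/\sqrt\delta$. The product tends to $sQ/4$, as in (33). Since $\eta\propto G_s^2W/\sqrt\delta$, the wound limit cannot be taken term by term in the expansion in $Q$.

## 5 Conclusions

We have turned the estimate of [4] into explicit emission rates. At tree level, the vertex operator of an on-shell unwound string reduces to DDF operators. This gives (9) for every closed string state, and (11) for every open string state on transverse D-branes. In ten dimensions Newtonian gravitons decouple as $\delta^3$. On D2-branes, photons and collective coordinates are emitted at a finite rate.

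In Section 4 we showed that the whole NS-NS sector around a static cloud of wound strings is governed by the scalar action (24). Its solutions yield the classification (29)–(33). For $d=3$, and for $d=4$ above the threshold (32), wound strings lose energy to unwound ones that escape to infinity. In these cases the positively wound states do not form a closed system. The dividing line matches the observation in [4] that signals reach the boundary of the NCOS dual geometries in finite time for $p<5$, that is, for $d=9-p>4$.

Sections 2 and 3 are tree-level results, valid for all massless polarizations. Section 4 covers NS-NS quanta, at leading order in $G_s$ and in the parameters (15), and to all orders in $G_s^2W$. We have not shown that this weak-coupling limit commutes with $\delta\to0$. The action (24) and the rate (25) hold for any cloud, but we derived their asymptotics only for a spherical cloud with a central emitter, and left aside the borderline value $sQ=1$ in $d=4$. Supersymmetry suggests that R-R and fermionic quanta obey the same wave equation, which it would be useful to verify directly.

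## References

[1] I. R. Klebanov and J. Maldacena, hep-th/0006085.

[2] J. Gomis and H. Ooguri, hep-th/0009181.

[3] U. H. Danielsson, A. Güijosa and M. Kruczenski, hep-th/0009182.

[4] U. H. Danielsson, A. Güijosa and M. Kruczenski, hep-th/0012183.

[5] G. Oling and Z. Yan, arXiv:2202.12698, §2.3.

[6] D. Amati and J. G. Russo, hep-th/9901092; D. Chialva and R. Iengo, hep-th/0406271; B. Chen, M. Li and J.-H. She, hep-th/0504040.

[7] S. R. Das and S. D. Mathur, hep-th/9606185 and hep-th/9607149.

[8] R. Emparan, hep-th/9706204.

[9] A. Sen, hep-th/9709220; N. Seiberg, hep-th/9710009.

[10] J. Maldacena and A. Strominger, hep-th/9710014; S. Minwalla and N. Seiberg, hep-th/9904142; M. Alishahiha, H. Ita and Y. Oz, hep-th/0004011.

[11] E. Del Giudice, P. Di Vecchia and S. Fubini, Ann. Phys. 70 (1972) 378.

[12] M. B. Green, J. H. Schwarz and E. Witten, *Superstring Theory*, Vol. 1, Cambridge University Press (1987).

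[13] C. G. Callan and J. Maldacena, hep-th/9708147; S. Lee, A. Peet and L. Thorlacius, hep-th/9710097.

[14] A. Dabholkar, G. Gibbons, J. A. Harvey and F. Ruiz Ruiz, Nucl. Phys. B340 (1990) 33.

[15] D. Brecher, J. P. Gregory and P. M. Saffin, hep-th/0210308.

[16] O. Hohm, C. Hull and B. Zwiebach, arXiv:1003.5027, Eqs. (1.1) and (1.6).

[17] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press (1944).

[18] *NIST Digital Library of Mathematical Functions*, Chapter 33.
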